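\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\On}{\mathbb O_n}
\newcommand{\mn}{m^\perp}
\newcommand{\mt}{m^\parallel}
\newcommand{\hm}{\widehat m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Partial regularity for the matrix-valued Allen--Cahn limit]{Partial regularity up to the interface in the sharp-interface limit of the matrix-valued Allen--Cahn equation}
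\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For well-prepared data, X.~Wang proved that solutions of the matrix-valued Allen--Cahn equation converge weakly, along a subsequence, to a weak solution of a two-phase harmonic map flow. Under the same hypotheses, in every dimension $d$ and for every matrix size, we show that the limit is smooth up to the moving interface outside a closed set of finite $d$-dimensional parabolic Hausdorff measure. Outside this set the Neumann-type transmission condition holds pointwise, and the leading-order asymptotics hold uniformly, including inside the transition layer. The main step is a small-energy regularity theorem, uniform in $\ee$, proved without Struwe's monotonicity formula at the interface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

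When a potential vanishes on two manifolds, the associated phase-field flow is expected to produce an interface moving by mean curvature and a harmonic map flow on each side of it. This prediction is due to Rubinstein, Sternberg and Keller \cite{RSK}. For energy minimizers see \cite{LPW,LW}. We study the model
\begin{equation}\label{AC}
\p_tA=\Delta A-\ee^{-2}DF(A),\qquad F(A)=\tfrac14|A^\top A-I|^2,
\end{equation}
for real $n\times n$ matrices with the Frobenius norm. The wells are the two components $\On^\pm$ of the orthogonal group. The minimal pairs form the manifold
\[
\Lambda=\{(R,R(I-2v\otimes v)):R\in\On^+,\ |v|=1\}\subset\mathcal N:=\On^+\times\On^-.
\]
The limiting system, posed on the two sides $\Omega_t^\pm$ of a mean curvature flow $\Gamma_t$, is
\begin{equation}\label{limit}
\begin{aligned}
&\p_tA_\pm=\Delta A_\pm-\textstyle\sum_i\p_iA_\pm A_\pm^\top\p_iA_\pm&&\text{in }\Omega_t^\pm,\\
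&(A_+,A_-)\in\Lambda,\qquad \p_\nu A_+=\p_\nu A_-&&\text{on }\Gamma_t .
\end{aligned}
\end{equation}

Two kinds of convergence theorem are known. Fei, Lin, Wang and Zhang \cite{FLWZ} assume that \eqref{limit} has a smooth solution and that the initial data agree with a matched expansion to high order in $\ee$. Smooth solutions exist for a short time \cite{W2}. The modulated-energy method of \cite{FLS} needs only a smooth interface. With it, Liu \cite{Liu} obtained the bulk equations and the minimal-pair condition for a class of potentials of squared-distance type. X.~Wang \cite{W1} then proved that limits of well-prepared solutions of \eqref{AC} satisfy all of \eqref{limit} weakly. Weak solutions were also constructed in \cite{WWZ}.

The theorem of \cite{W1} gives the condition $\p_\nu A_+=\p_\nu A_-$ only if the limit is assumed to be smooth up to $\Gamma_t$. A weak formulation alone cannot be expected to give any regularity, since weakly harmonic maps may be discontinuous everywhere \cite{Riv}. In the open phases one can use the theory of Chen and Struwe \cite{CS}. At the interface, however, the energy is of order $\ee^{-1}$, and after its leading part is subtracted, Struwe's monotonicity formula has a remainder of no evident sign.

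In this paper we extend the Chen--Struwe theory across the diffuse interface. The proof has three ingredients.
\begin{itemize}[leftmargin=2em]
\item \emph{Tangential stationarity.} The normal part of the modulated energy cannot concentrate above sets of small $(d-2)$-dimensional content. De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} obtain bounds of this kind from a renormalized entropy along the heat flow; see also \cite{GR}. Lemma~\ref{entropy} is a variant in which the rank condition may degenerate. We apply it on time slices, a device familiar from the Landau--Lifshitz equation \cite{Mos}.
\item \emph{The two commutator laws.} Away from such sets, the conservation laws of \cite{FLWZ,W1} give a pointwise bound for the phase gradient. Here we draw on \cite{Hel,Ev}, on Hedberg's summation trick \cite{Hed}, and on reflection across $\Lambda$ as in \cite{CL,W2}.
\item \emph{A Modica inequality for one matrix entry.} A perturbed form of Modica's estimate \cite{Mod} bounds the tangential energy in terms of the normal energy. The resulting decay estimate is analogous to the scalar tilt-excess decay in \cite{KW,NW}.
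\end{itemize}

\subsection{Main results}

Let $d,n\ge2$ and let $\Omega\subset\R^d$ be a smooth bounded domain. Let $\Gamma_t\Subset\Omega$, $0\le t\le T$, be a smooth closed mean curvature flow. We write $\Gamma$ and $\Omega_T^\pm$ for the space-time tracks of $\Gamma_t$ and $\Omega_t^\pm$ over $(0,T)$. Let $z$ be the signed distance to $\Gamma_t$, positive in $\Omega_t^+$, and let $(y,z)$ be Fermi coordinates. As in \cite{W1}, put $\xi=\varphi(z)\nabla z$, where $\varphi\ge0$ is a smooth cut-off to a tubular neighborhood and $1-\varphi(z)$ is comparable to $\min\{z^2,1\}$.

Every matrix can be written as
\begin{equation}\label{svd}
A=R_1\diag(w,s_2,\dots,s_n)R_2,\qquad R_1,R_2\in\On^+,\quad |w|\le s_2\le\dots\le s_n .
\end{equation}
The number $w=w(A)$ is a $1$-Lipschitz function with the sign of $\det A$. Set
\[
g(w)=\frac{1-w^2}{\sqrt2},\quad \Psi(w)=\int_{-1}^w\max\{g,0\},\quad \sigma=\Psi(1),\quad q(z)=\tanh\frac z{\sqrt2},
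\]
and define
\[
\psi=\Psi(w(A)),\qquad e=\tfrac12|\nabla A|^2+\ee^{-2}F(A),\qquad \mu_\ee=e-\ee^{-1}\xi\cdot\nabla\psi\ge0 .
\]
We consider solutions $A_k$ of \eqref{AC} in $\Omega\times(0,T)$, with $\ee=\ee_k\to0$, such that
\begin{equation}\label{H}
|A_k|\le M,\qquad \sup_t\int_\Omega\mu_{\ee_k}\,dx\le M,\qquad A_k\to A_\pm\in\On^\pm\quad\text{in }L^2(\Omega_T^\pm).
\end{equation}
The sequence in \cite[Theorem~1.1]{W1} satisfies \eqref{H}; see Section~\ref{quasi}.

\begin{theorem}[Partial regularity and uniform convergence]\label{main}
Assume \eqref{H}. After passing to a subsequence, there is a relatively closed set $\Sigma\subset\Omega\times(0,T)$ whose parabolic Hausdorff measure and time slices satisfy
\[
\mathcal P^d(\Sigma)<\infty,\qquad \sup_{0<t<T}\mathcal H^{d-2}(\Sigma_t)<\infty,
\]
and for which the following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
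\item $A_\pm$ is $C^\infty$ on $(\Omega_T^\pm\cup\Gamma)\setminus\Sigma$, and \eqref{limit} holds pointwise outside $\Sigma$.
\item $A_k\to A_\pm$ locally uniformly in $\Omega_T^\pm\setminus\Sigma$.
\item Each point of $\Gamma\setminus\Sigma$ has a neighborhood in which, for large $k$, the set $\{\det A_k=0\}$ is a smooth graph $z=h_k(y,t)$. In this neighborhood $|h_k|+|\nabla_yh_k|\to0$ and
\[
A_k-\frac{1+q_k}2A_+-\frac{1-q_k}2A_-\to0,\qquad q_k=q\Big(\frac{z-h_k}{\ee_k}\Big),
\]
uniformly. Here $A_\pm$ are extended continuously across $\Gamma$.
\end{enumerate}
\end{theorem}

The theorem rests on an estimate for the diffuse problem. For $X=(x,t)$ let $\mathcal C_r(X)=B_r(x)\times(t-r^2,t+r^2)$.

\begin{theorem}[Uniform small-energy regularity]\label{epsreg}
There are $\eta_0,\gamma\in(0,1)$ and $C$, depending only on $d,n,M,\Gamma,\varphi$, with the following property. Let $A$ solve \eqref{AC} in $\mathcal C_{r_0}(X_0)\subset\Omega\times(0,T)$, with $|A|\le M$. Suppose that $r_0\le\eta_0$, $\ee\le\eta_0r_0$ and $r_0^{-d}\int_{\mathcal C_{r_0}(X_0)}\mu_\ee\le\eta_0$. Then
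\[
r^{-d}\int_{\mathcal C_r(X)}\mu_\ee\le C\Big(\frac r{r_0}\Big)^\gamma+C\Big(\frac\ee r\Big)^2\qquad\text{for }X\in\mathcal C_{r_0/2}(X_0),\quad\ee\le r\le r_0/2 .
\]
\end{theorem}

\begin{proposition}[The size of $\Sigma$ is optimal]\label{sharp}
For $n\ge4$ and every $d\ge2$ there are solutions satisfying \eqref{H} for which the uniform convergence in Theorem~\ref{main} fails, along every subsequence, near every point of $\{x_1=x_2=0\}$ in $\Omega\times(0,T)$.
\end{proposition}

\begin{remark}
At every time, the transmission condition holds classically outside a closed subset of $\Gamma_t$ of finite $\mathcal H^{d-2}$ measure. For $d=2$ this is a finite set. As in \cite{W1}, the interface is assumed to stay smooth, and uniqueness of the limit is not asserted. Proposition~\ref{sharp} uses boundary values depending on $k$. It concerns the set where uniform convergence fails; the singular set of the limit itself may be smaller.
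\end{remark}

Below, subscripts on functions denote derivatives, repeated indices are summed, and $\simeq$ means comparable. We usually omit the sequence index $k$.

\section{Preliminaries}

\subsection{The quasi-distance function}\label{quasi}

The modulated energy in \cite{W1} is $\int(\ee e-\xi\cdot\nabla\psi_\ee)+O(\ee^3)$, where $\psi_\ee$ is a different quasi-distance evaluated at $A$. For well-prepared data, \cite[Propositions~3.3 and 3.4]{W1} show that this energy is at most $C\ee$ on $[0,T]$, that $A$ is uniformly bounded, and that a subsequence converges a.e.\ to $A_\pm$. Up to a mollification error $O(\ee^5)$, the two quasi-distances have the same values on the wells and deviate quadratically from them. Hence $|\psi_\ee-\psi|\le C(F+\ee^5)$. Integration by parts gives $\int\ee e\le C$, and then $|\int\xi\cdot\nabla(\psi_\ee-\psi)|\le C\ee$. This proves \eqref{H}.

A \emph{wall} is a curve $\Theta(z)=R_1\diag(q(z-h),1,\dots,1)R_2$ with $R_1,R_2\in\On^+$ and $h\in[-\infty,\infty]$. For finite $h$ its ends form a minimal pair, and it runs monotonically along the segment between them. Walls solve $\Theta''=DF(\Theta)$ and $\Theta'=\mathbf g(\Theta)$, where
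\[
\mathbf g(A)=\big(\operatorname{cof}A-(\det A)A\big)/\sqrt2 .
\]
Let $\mathcal T$ be the compact set of all pairs $(\Theta(z),\Theta'(z))$. We combine the two commutators into
\[
[A,B]=(BA^\top-AB^\top,\ A^\top B-B^\top A),\qquad J_\alpha=[A,A_\alpha].
\]
Note that $[A,DF(A)]=[A,\mathbf g(A)]=0$.

\begin{lemma}\label{alg}
Let $A$ be a smooth map with $|A|\le M$, let $z$ and $\alpha$ be two of its variables, and put $\mn=\frac12|A_z|^2+\ee^{-2}F-\ee^{-1}\psi_z$. Then, almost everywhere,
\begin{gather}
|\psi_\alpha|\le\sqrt{2F}\,|A_\alpha|,\qquad|\psi-\sigma\one_{\{w>0\}}|\le CF,\label{F1}\\
\ee^2\mn\simeq\dist((A,\ee A_z),\mathcal T)^2,\qquad|J_z|+|A_z-\ee^{-1}\mathbf g(A)|\le C\sqrt{\mn},\label{F2}\\
|A_\alpha:A_z-\ee^{-1}\psi_\alpha|\le C|A_\alpha|\sqrt{\mn}.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
We have $2F=g(w)^2+\sum_ig(s_i)^2$, which gives \eqref{F1}. If $s_2\le\frac12$, both sides of the comparison in \eqref{F2} are comparable to $1+\ee^2|A_z|^2$, and the other claims follow.

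Otherwise $w_\alpha=(R_1(e_1\otimes e_1)R_2):A_\alpha$ wherever $w$ is differentiable. For $w\ne0$ this follows from $|w|=\min_{|b|=1}|Ab|$, and near $w=0$ the function $w$ is smooth. Let $\hat A$ arise from \eqref{svd} by replacing each $s_i$ by $1$ and truncating $w$ to $[-1,1]$. Then $\psi_\alpha=\mathbf g(\hat A):A_\alpha$ and
\[
\ee^2\mn\simeq|\ee A_z-\mathbf g(\hat A)|^2+|A-\hat A|^2 .
\]
Since $\mathbf g$ and the singular values are locally Lipschitz, \eqref{F2} and \eqref{F3} follow.
\end{proof}

Near the points of walls with $\pm w\ge-\frac12$, the nearest-point projection onto $\On^\pm$ is $\Pi_\pm(A)=R_1\diag(\pm1,1,\dots,1)R_2$. The matrix $S=\Pi_\pm(A)^\top A$ is symmetric, and any two of its eigenvalues $\pm w,s_2,\dots,s_n$ have positive sum. So $\Pi_\pm$ is smooth there by the implicit function theorem. Moreover $D\Pi_\pm(A)\mathbf g(A)=0$ there, because $\mathbf g(A)$ is diagonal in the frames \eqref{svd}. We extend $\Pi_\pm$ smoothly to all matrices.

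\subsection{Minimal connections}

\begin{lemma}\label{col}
Let $\ee=1$, let $A$ be a smooth curve on an interval $\mathcal I\supset[-1,1]$ with $|A|+|A'|\le C$, and put $\fm=\int_{\mathcal I}\mn$. The following hold for a small constant $\eta_1>0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item On each subinterval $\mathcal I'$ with $1\le|\mathcal I'|\le L$ there is a wall with $|A-\Theta|^2\le C_L\int_{\mathcal I'}\mn$.
\item Suppose that $w(A(0))=0$ and that $\mn$ has integral at most $\eta_1$ over every unit subinterval. After multiplying $A$ on both sides by constant rotations, the wall $\Theta=\diag(q,1,\dots,1)$ satisfies
\[
|A-\Theta|^2\le C(1+|z|)\fm,\qquad\int_{\mathcal I}|w-q|^2\le C\fm,\qquad|w-q|\le C\sqrt{\eta_1}.
\]
\item Under the hypotheses of \textup{(b)}, for $\chi\in C^1_c(\mathcal I)$,
\[
\int\chi^2\mn\le C\int\chi^2\big(|J_z|^2+|A''-DF(A)|^2\big)+C\|\chi'\|_\infty^2\fm .
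\]
\item For each $\delta>0$, if $\sup\mn$ is small enough, then for $B\in C_c^1(\mathcal I)$,
\[
\int|B'|^2+D^2F(A)(B,B)\ge c\int\big|[B,A']+[A,B']\big|^2-\delta\int|B|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start at a point where $\mn\le\int_{\mathcal I'}\mn$, and apply Gronwall's lemma to $A'=\mathbf g(A)+O(\sqrt{\mn})$.

(b) Arrange that $A(0)=\diag(0,s_2,\dots,s_n)$. For $\pm z\ge0$ write $A=RS$ with $R=\Pi_\pm(A)$. Put $S_0=\diag(|q|,1,\dots,1)$ and $v=S-S_0$. The first row and column of $v(0)$ vanish, and $|v(0)|^2\le C\int_0^1\mn$ by (a). For $z>0$, as long as $v$ is small, \eqref{F2} gives $|R'|\le C\sqrt{\mn}$ and $S'=(I-S^2)/\sqrt2+O(\sqrt{\mn})$. Thus
\[
v'=-(S_0v+vS_0+v^2)/\sqrt2+O(\sqrt{\mn}),
\]
and therefore
\[
|v(z)|\le Ce^{-z}|v(0)|+C\int_0^ze^{z'-z}\sqrt{\mn}\,dz'\le C\sqrt{\eta_1}.
\]
So $v$ stays small. The same holds for $z<0$. On each side we obtain $\|v\|_{H^1}^2+\|R'\|_{L^2}^2\le C\fm$, which implies (b).

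(c) Put $\Xi=R^\top R'$ and $J_z=(J^1,J^2)$. A direct calculation gives
\[
R^\top J^1R+J^2=\Xi S^2+2S\Xi S+S^2\Xi .
\]
In an eigenbasis of $S$, each off-diagonal entry of $\Xi$ is here multiplied by the square of a sum of two eigenvalues. Hence $|\Xi|\le C|J_z|$.

The function $\chi^2Rv$ is continuous at $0$, and we test $f=A''-DF(A)$ with it. On each half-line we subtract the equation $S_0''=S_0^3-S_0$ tested with $\chi^2v$. No boundary term arises, since $v_{11}(0)=0$. This yields
\[
\mathcal Q(\chi v)\le C\sqrt{\eta_1}\|\chi v\|_2^2+\|\chi'v\|_2^2+C\big\|\chi(|f|+|\Xi|)\big\|_2\big(\|\chi v\|_{H^1}+\|\chi'v\|_2\big),
\]
where $\mathcal Q(v)=\sum_{i,j}\int(v_{ij}')^2+V_{ij}v_{ij}^2$. The potentials are $V_{11}=3q^2-1$, $V_{1j}=V_{j1}=q^2+|q|$ and $V_{ij}=2$, for $i,j\ge2$. On a half-line, $-\p_z^2+3q^2-1$ has the positive Dirichlet eigenfunction $q\sqrt{1-q^2}$ with eigenvalue $3/2$. So $\mathcal Q$ is coercive in $H^1$ when $v_{11}(0)=0$. Finally $\mn\le C(|\Xi|^2+|v|^2+|v'|^2)$ by \eqref{F2}, and (c) follows.

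(d) For a wall, expand $\int\mn\ge c\int|J_z|^2$ at $\Theta+sB$ to second order in $s$. The term $\psi_z$ does not contribute to the variation, and we get the claim with $\delta=0$. In general, use a partition $\sum\chi_j^2=1$ with supports of length $L$ and $|\chi_j'|\le C/L$, and approximate $(A,A')$ on each support by (a) and \eqref{F2}. The total error is at most $(CL^{-1}+C_L\sup\sqrt{\mn})\int(|B|^2+|B'|^2)$. Since $\int|B'|^2$ exceeds the left side of the claim by at most $C\int|B|^2$, this proves (d).
\end{proof}

\subsection{A non-concentration estimate}

\begin{lemma}\label{entropy}
Let $N\ge2$ and $0<c_0<1$. Let $0\le\mathsf n\le\mathsf m$ be bounded, compactly supported functions on $\R^N$. Let $\mathsf T,\mathsf M$ be matrix fields, with $\mathsf M$ symmetric and non-negative, such that
\[
\tr\mathsf M\le2(\mathsf m-\mathsf n),\qquad|\mathsf T-(\mathsf mI-\mathsf M)|\le\frac{c_0}2\mathsf m,\qquad\int\Big(\mathsf m+\frac{|\dv\mathsf T|^2}{\mathsf m}\Big)\le1 .
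\]
If $K$ is covered by balls with $\sum r_i^{N-1}\le\lambda\le\frac12$, then $\int_K\mathsf n\le4c_0+C(N,c_0)/|\log\lambda|$.
\end{lemma}

\begin{proof}
\emph{Step 1. The entropy inequality.} For a Lipschitz function $0<\chi\le1$ set
\[
u=e^{s\Delta}(\chi\mathsf m),\qquad S=u^{-1}e^{s\Delta}(\chi\mathsf T),\qquad Z_s=\{e^{s\Delta}(\chi\mathsf n)<c_0u\},
\]
and $\mathcal E(s,\chi)=\int u\log(1+\sqrt s\,u)$. We claim that
\begin{equation}\label{ent}
\p_s\mathcal E\ge-C\int u|\nabla S|^2-C\int\frac{|\dv(\chi\mathsf T)|^2}{\chi\mathsf m}-\frac Cs\int_{Z_s}u .
\end{equation}
Gaussian decay justifies the integrations by parts below. With $f=\log u$ and $p=\sqrt s\,u^2/(1+\sqrt s\,u)$, the heat equation gives $\p_s\mathcal E=\int p\,(\frac1{2s}+\Delta f)$.

Outside $Z_s$, the second largest eigenvalue of $u^{-1}e^{s\Delta}(\chi\mathsf M)$ is at most $1-c_0$. So $S$ has $N-1$ singular values at least $c_0/2$ there. Choose a smooth $\beta$ with $t\beta(t)^2\le1$, with equality for $t\ge c_0^2/4$, and put $B=\beta(SS^\top)S$. Then $B^\top B\le I$, and $|B|^2\ge N-1$ outside $Z_s$. Since $ue^{|x|^2/4s}$ is log-convex, $\nabla^2f\ge-I/2s$. Therefore
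\[
\frac1{2s}+\Delta f\ge\sum_Y\nabla^2f(Y,Y)-\frac N{2s}\one_{Z_s},
\]
where $Y$ runs over the rows of $B$. Let $\tilde p=\int_0^up(v)\,dv/v\le u$, so that $\nabla\tilde p=p\nabla f$. Integrating by parts, we find
\[
\int p\,\nabla^2f(Y,Y)=\int\Big(\tilde p\tr\big((\nabla Y)^2\big)-\dv(\tilde pY)\dv Y-\dv(pY)\,Y\cdot\nabla f\Big).
\]
This is at least $-C\int u(|Y\cdot\nabla f|^2+|\nabla Y|^2)$. Now $|\nabla B|\le C|\nabla S|$ and $S\nabla f=u^{-1}e^{s\Delta}\dv(\chi\mathsf T)-\dv S$. The Cauchy--Schwarz inequality gives \eqref{ent}.

\smallskip\noindent\emph{Step 2. Removing mass.} Let $s_j=4^{-j}$, and let $K_j$ be the union of the $n_j$ balls with radius in $(2^{-j-1},2^{-j}]$. Define $\chi_0=1$ and $\chi_{j+1}=(1-\alpha_j)\chi_j$, where $\alpha_j=\alpha_j'+\alpha_j''$ and
\[
\alpha_j'=\frac18\int_{s_{j+1}}^{s_j}e^{s\Delta}\one_{Z_s}\frac{ds}s,\qquad\alpha_j''=\frac14\big(1-2^j\dist(\cdot,K_j)\big)_+^2 .
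\]
On $[s_{j+1},s_j]$ we use $\chi=\chi_j$. Then $0\le\alpha_j\le\frac12$ and $\sum_j\int\alpha_j\chi_j\mathsf m\le1$. Also $|\nabla\alpha_j|^2\le C4^j\alpha_j$; for $\alpha_j'$ this follows from $\alpha'_j\ge0$ and $|\nabla^2\alpha_j'|\le C4^j$.

We check that each error in \eqref{ent} has bounded integral over $0<s<1$. For the first, $\p_s\int u|S|^2=-2\int u|\nabla S|^2$. The quantity $\int u|S|^2$ is bounded, and it changes by at most $C\int\alpha_j\chi_j\mathsf m$ when $\chi_j$ is replaced by $\chi_{j+1}$. For the second, $|\nabla\log\chi_j|^2\le C2^j\sum_{l<j}2^l\alpha_l$, so that
\[
\sum_j4^{-j}\int\chi_j\mathsf m|\nabla\log\chi_j|^2\le C\sum_l\int\alpha_l\chi_l\mathsf m\le C .
\]
The third integrates to $C\sum_j\int\alpha_j'\chi_j\mathsf m$.

We have $\mathcal E\ge0$ and $\mathcal E(1,1)\le C$, and $u\mapsto u\log(1+\sqrt s\,u)$ is superadditive. With $v_j=e^{s_{j+1}\Delta}(\alpha_j''\chi_j\mathsf m)$ it follows that
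\[
\sum_j\int v_j\log(1+2^{-j-1}v_j)\le\sum_j\big(\mathcal E(s_{j+1},\chi_j)-\mathcal E(s_{j+1},\chi_{j+1})\big)\le C .
\]
A fixed fraction of the mass of $v_j$ lies within $2^{1-j}$ of $K_j$, in a set of measure at most $Cn_j2^{-jN}$. Splitting that set according to whether $2^{-j-1}v_j>\lambda^{-1/2}$ gives
\[
\sum_j\int\alpha_j''\chi_j\mathsf m\le C/|\log\lambda|+C\sqrt\lambda .
\]
By the definition of $Z_s$, $\sum_j\int\alpha_j'\chi_j\mathsf n\le c_0\sum_j\int\alpha_j'\chi_j\mathsf m\le c_0$. Since $\sum_j\alpha_j\chi_j=1-\lim\chi_j\ge\frac14$ on $K$, the lemma follows.
\end{proof}

\section{The modulated energy}

\subsection{Local identities}

Fix a point at small signed distance $z_0$ from the interface. Use Fermi coordinates $(y,z,t)$ centered and orthonormal at this point, and rescale parabolically by a small factor $\kappa$. We call the result a \emph{local solution}, and again write $\ee\le1$ for the rescaled parameter. Time derivatives are taken at fixed $(y,z)$, and $i,j,l$ refer to $y\in\R^{d-1}$. With $B_r'$ a ball in $\R^{d-1}$, put
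\[
Q_r=B_r'\times(-r,r),\qquad P_r=Q_r\times(-r^2,r^2),\qquad P_r'=B_r'\times(-r^2,r^2).
\]
These cylinders are uniformly comparable to Euclidean ones. Local solutions are assumed to be defined and bounded by $M$ on $P_{20}$. Parabolic estimates give $\ee|\nabla A|+\ee^2|\nabla^2A|\le C$ on $P_{10}$.

Let $a^{ij}$ be the inverse metric on the level sets of $z$, so that $|a-I|+|\nabla_{y,z,t}a|\le C\kappa$. Let $\omega=z_0+\kappa z$ be the original signed distance. Define
\begin{gather*}
\mt=\tfrac12a^{ij}A_i:A_j,\qquad m=\mt+\mn=e-\ee^{-1}\psi_z,\qquad\hm=m+\omega^2e,\\
\mathcal D=\p_z^2+\p_ia^{ij}\p_j,\qquad\tau=\mathcal DA-\ee^{-2}DF(A),\qquad W=\ee^{-2}F-\tfrac12|A_z|^2 .
\end{gather*}
The rescaled density $\mu_\ee=\varphi m+(1-\varphi)e$ is comparable to $\hm$. Since $\Gamma_t$ moves by mean curvature, the heat operator applied to the signed distance vanishes on $\Gamma$. The equation therefore gives
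\begin{equation}\label{tau}
|A_t-\tau|\le C\kappa(|\nabla_yA|+|\omega A_z|)\le C\kappa\sqrt{\hm}.
\end{equation}
The commutator laws read
\begin{equation}\label{cons}
\p_zJ_z+\p_i(a^{ij}J_j)=[A,\tau].
\end{equation}
For $\alpha\in\{y_1,\dots,y_{d-1},t\}$, differentiation gives
\begin{equation}\label{tang}
\p_\alpha m=\p_z(A_z:A_\alpha-\ee^{-1}\psi_\alpha)+\p_i(a^{ij}A_j:A_\alpha)-\tau:A_\alpha+\tfrac12a_\alpha^{ij}A_i:A_j .
\end{equation}
The same identity without the term $\psi_\alpha$ holds for $e$, also when $\alpha=z$. For $\alpha=t$, these identities together with \eqref{F3} and \eqref{tau} yield
\begin{equation}\label{energy}
\sup_t\int\phi^2\hm+\iint\phi^2(|A_t|^2+|\tau|^2)\le C_\phi\int_{P_{10}}\hm,\qquad\phi\in C_c^\infty(P_{10}).
\end{equation}
For $\alpha=z$ they yield
\begin{equation}\label{normal}
\begin{gathered}
\ee^{-1}(\psi_t-\Delta_y\psi)+\p_z(\mt+W)=\mathcal R^0+\p_i\mathcal R^i,\\
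|\mathcal R|\le C\big(\hm+|A_t|^2+\kappa\sqrt{e\hm}\big).
\end{gathered}
\end{equation}

A \emph{column} is a segment on which $(y,t)$ is fixed. On any column,
\begin{equation}\label{cole}
\int e\,dz\le\sigma/\ee+\int m\,dz .
\end{equation}
Suppose that $\pm w\ge\frac12$ for $\rho/2\le\pm z\le\rho$. We define the \emph{mean height}
\[
\tilde h(y,t)=\rho-\sigma^{-1}\int_{-\rho}^\rho\psi\,dz,
\]
and write $\psi^h=\Psi(q((z-h)/\ee))$. By \eqref{F1} and \eqref{cole}, for $\alpha\ne z$,
\begin{equation}\label{dh}
|\tilde h_\alpha|^2\le C\Big(\ee+\ee^2\int_{-\rho}^\rho m\,dz\Big)\int_{-\rho}^\rho|A_\alpha|^2dz .
\end{equation}
We call a column \emph{good} if $\fm:=\ee\int\mn dz\le\eta_1$. Lemma~\ref{col}(b) then applies at a zero $h$ of $w$. With $q$ evaluated at $(z-h)/\ee$, we obtain
\begin{equation}\label{hh}
|\psi-\psi^h|\le g(q)|w-q|+|w-q|^2,\qquad|\tilde h-h|\le C\ee\sqrt{\fm}+Ce^{-c\rho/\ee}.
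\end{equation}

\subsection{Estimates away from the layer}

We use the theorem of Chen and Struwe \cite{CS} in its local form; see also \cite[Chapter~7]{LWb}.

\begin{lemma}\label{CS}
If $A$ solves \eqref{AC} in $\mathcal C_r$, $|A|\le M$, and $r^{-d}\int_{\mathcal C_r}e$ is below a constant depending on $d,n,M$, then
\[
r^{d+2}\sup_{\mathcal C_{r/2}}e+r^2\int_{\mathcal C_{r/2}}\big(|\nabla^2A|^2+\ee^{-4}F\big)\le C\int_{\mathcal C_r}e .
\]
\end{lemma}

Their proof uses two facts. The first is the monotonicity formula, which holds for every $F\ge0$. The second is the inequality $(\p_t-\Delta)e+|\nabla^2A|^2+c\ee^{-4}F\le Ce^2$. It holds here because $D^2F\ge-C\sqrt F$ and $|DF|^2\ge cF-CF^2$ on bounded sets.

\begin{lemma}\label{locate}
Consider a sequence of local solutions and numbers $E\to0$ with $E\ge\int_{P_{10}}\hm+\kappa+\ee^2$. Along a subsequence there is $z_*\in[-10,10]$ such that, on every compact set $\mathcal K\subset P_{10}\cap\{\pm(z-z_*)>0\}$ and for large $k$,
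\[
\pm w\ge\tfrac12,\qquad\sup_{\mathcal K}e+\int_{\mathcal K}\big(|\nabla^2A|^2+\ee^{-4}F\big)\le CE .
\]
The constant depends only on the distances from $\mathcal K$ to $\{z=z_*\}$ and to $\p P_{10}$.
\end{lemma}

\begin{proof}
By \eqref{F1}, \eqref{energy} and \eqref{cole}, $\psi$ is bounded in $BV_{\rm loc}$, while $F$ and $\nabla_{y,t}\psi$ tend to zero in $L^1_{\rm loc}$. Also $\psi_z\ge-\ee m$. Hence $\psi\to\sigma\one_{\{z>z_*\}}$ along a subsequence, and $\ee e=\ee m+\psi_z\to0$ in $L^1_{\rm loc}(\{z\ne z_*\})$.

Take concentric space-time boxes $\mathcal B_s$, $\frac12\le s\le1$, compactly contained in $P_{10}\cap\{z>z_*\}$. Put $Y(s)=\ee E+\int_{\mathcal B_s}\ee e$, so that $Y(1)\to0$ and $\int_{\mathcal B_s}|\nabla_{y,z,t}\psi|\le CY(s)$. The function $(\frac34\sigma-\psi)_+$ vanishes on at least half of $\mathcal B_s$. So the Sobolev inequality gives $|\{w\le0\}\cap\mathcal B_s|\le CY(s)^{1+1/d}$. By \eqref{F1} and $\ee^3\le Y$,
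\[
\int_{\mathcal B_s}(\sigma-\psi)\le CY(s)^{1+1/d}+C\ee Y(s)\le CY(s)^{1+1/(d+1)}.
\]
Testing $\ee e=\ee m+\psi_z$ with a cut-off now gives
\[
Y(s')\le2\ee E+C(s-s')^{-1}Y(s)^{1+1/(d+1)}\qquad\text{for }s'<s .
\]
If $Y(\frac12)>4\ee E$, the first term can be absorbed, and De Giorgi's iteration gives $Y(\frac12)=0$, which is absurd. Thus $\int_{\mathcal B_{1/2}}e\le4E$, and Lemma~\ref{CS} applies. The region $z<z_*$ is symmetric.
\end{proof}

\section{The normal energy}

In this section time is fixed.

\begin{proposition}\label{slice}
Fix $0<\rho<\frac14$. Consider time slices of local solutions with $\ee,\kappa\to0$, such that $\int_{Q_8}(m+|\tau|^2)\le E\to0$ and $\pm w\ge\frac12$ in $Q_8\cap\{\pm z\ge\rho/2\}$. Then
\[
\limsup E^{-1}\int_{B_3'\times(-\rho,\rho)}\mn\le C\rho .
\]
\end{proposition}

\begin{proof}
We use a large parameter $L$, and a small parameter $\eta$ that is chosen after $L$.

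\smallskip\noindent\emph{Step 1. A sharp-interface map.} Let $\bar m=\int_{-8}^8m\,dz$ on $B_8'$, extended by zero. Let $\mathcal W\subset B_7'$ be the set where the maximal function of $\ee\bar m$ exceeds $\eta_1$. By \eqref{dh} and the usual maximal-function inequality, $\tilde h$ is $C\sqrt{\eta_1}$-Lipschitz on $B_7'\setminus\mathcal W$. Extend it from there to a $1$-Lipschitz function $h$ with $|h|\le\rho$. Then
\[
\int_{B_7'}(|\nabla h|^2+\one_{\mathcal W})\le C\ee E .
\]
For $0\le z<7$ write $f^\pm(y,z)=f(y,h(y)\pm z)$, and set $U=(U_+,U_-)=(\Pi_+A^+,\Pi_-A^-)$.

Almost every column outside $\mathcal W$ is good. By \eqref{hh}, $h$ lies within $\ee/4$ of a zero of $w$ on such a column. So by Lemma~\ref{col}(a),(b), $A^\pm$ stays in the region where $\Pi_\pm$ is the projection. Thus, outside $\mathcal W$,
\[
U\in\mathcal N,\qquad U(y,0)\in\Lambda,\qquad\int|A^\pm-U_\pm|^2dz\le C\int F\,dz\le C\ee .
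\]
Define
\begin{align*}
G^2&=\textstyle\sum_\pm(m+e\one_{\mathcal W})^\pm+\ee^{-2}(|\nabla h|^2+\one_{\mathcal W})\one_{\{z<\ee\}},\\
\chi&=\textstyle\min\big\{1,\ \sum_\pm|A^\pm-U_\pm|+|\nabla h|+\one_{\mathcal W}\big\}.
\end{align*}
Then $\int G^2\le CE$ by \eqref{cole}. Moreover $|\nabla U|\le CG$, by \eqref{F2} and $D\Pi_\pm\mathbf g=0$.

Let $\bar U=(\bar A_+,\bar A_-)\in\mathcal N$ and $J_\alpha=(J^1_\alpha,J^2_\alpha)$. The derivative of $\Pi_+$ at $\bar A_+$ is the tangential projection. Hence, for spatial $\alpha$,
\begin{equation}\label{UJ}
|2\p_\alpha U_+-(J_\alpha^1)^+\bar A_+|+|2\p_\alpha U_+-\bar A_+(J_\alpha^2)^+|\le C(|U-\bar U|+\chi)G .
\end{equation}
For $\alpha=z$ we have here first replaced $A_z$ by $A_z-\ee^{-1}\mathbf g(A)$, which changes neither $J_z$ nor $\p_zU_+$ outside $\mathcal W$. The same holds for $U_-$, with a change of sign when $\alpha=z$.

Since $\Lambda$ is a single orbit of $\On^+\times\On^+$, its tangent space at $\bar U\in\Lambda$ consists of the vectors $X\bar U+\bar UY$ with $X,Y$ skew. Test \eqref{cons} with $(X,Y)\phi(y,|z-h|)$ and use \eqref{UJ}. For a constant metric $\bar a$, extended by $1$ in the $z$ direction, we get
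\begin{equation}\label{weak}
\Big|\int\bar a\nabla(U:\zeta)\cdot\nabla\phi\Big|\le C\sum_\pm\int\Big((|U-\bar U|+\chi+|a^\pm-\bar a|)G|\nabla\phi|+|\tau^\pm||\phi|\Big)
\end{equation}
for unit vectors $\zeta\in T_{\bar U}\Lambda$. If $\phi=0$ on $\{z=0\}$, the two sides can be tested separately. Then \eqref{weak} holds for all $\bar U\in\mathcal N$ and all unit $\zeta$, since directions normal to $\mathcal N$ are controlled directly by \eqref{UJ}. In that case $|a^--\bar a|$ does not occur if $\zeta_-=0$.

\smallskip\noindent\emph{Step 2. The set of high density.} Let
\[
K=\Big\{y\in B_3':\ \sup_{r\le1}r^{2-d}\int_{B_r'(y)\times(0,7)}G^2>\eta^2\Big\}.
\]
By Vitali's lemma, $K$ is covered by balls with $\sum r_i^{d-2}\le CE/\eta^2\to0$. We claim that
\begin{equation}\label{K}
\int_{K\times(-1,1)}\mn=o(E).
\end{equation}
For $d=2$ the set $K$ is eventually empty. For $d\ge3$, take $\phi\in C_c^\infty(Q_8)$ equal to $1$ on $Q_3$. Let $\mathsf m$, $\mathsf n$, $\mathsf T_{ij}$ and $\mathsf M$ be the integrals, with respect to $(CE)^{-1}\phi^2dz$, of
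\[
m,\qquad\mn,\qquad m\delta_{ij}-a^{jl}A_i:A_l,\qquad a^{1/2}(A_i:A_j)_{ij}\,a^{1/2}.
\]
By \eqref{tang} and \eqref{F3}, $|\dv\mathsf T|$ is bounded by a multiple of $E^{-1}\int|\phi|\sqrt m(\sqrt m+|\tau|)\,dz$. So for every $c_0>0$ the hypotheses of Lemma~\ref{entropy} hold with $N=d-1$ once $\kappa$ is small. This proves \eqref{K}.

\smallskip\noindent\emph{Step 3. A pointwise bound outside $K$.} Put $\ell=L\ee$ and $p=2d/(d+1)$. The dual exponent $p'=2d/(d-1)\le4$ is also the Sobolev exponent of $p$. Fix $x=(y,z)$ with $y\in B_3'\setminus K$ and $\ell\le z<1$. For $r=2^j\ell\le1$, $j\ge0$, let
\[
D_r=B_r(x)\ \text{ if }r\le z,\qquad D_r=B_r'(y)\times(0,2r)\ \text{ if }r>z,\qquad G_r=\Big(\fint_{D_r}G^p\Big)^{1/p}.
\]
Let $G_*$ be the $p$-th root of the maximal function of $G^p$. Since $p<2$, we have $\int G_*^2\le CE$. Since $y\notin K$,
\begin{equation}\label{Gr}
G_r\le C\min\{G_*(x),\eta/r\},\qquad\fint_{D_r}\chi^2\le C\frac\ee r,\qquad\fint_{D_r}\chi G\le C\Big(\frac\ee r\Big)^{1/4}G_r .
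\end{equation}

Let $\bar U_r$ be a point nearest to $\fint_{D_r}U$, chosen in $\mathcal N$ if $r\le z$ and in $\Lambda$ if $r>z$. In the first case the Sobolev--Poincar\'e inequality and $\dist(U,\mathcal N)\le C\chi$ give
\[
\Big(\fint_{D_r}|U-\bar U_r|^{p'}\Big)^{1/p'}\le CrG_r+C(\ee/r)^{1/4}.
\]
In the second case the definition of $G$ gives $\fint_{B_r'(y)}\one_{\mathcal W}\le Cr\fint_{D_r}\chi G$. The trace inequality then yields the same estimate with only $CrG_r$ on the right. Let $\pi_r$ be the orthogonal projection onto $T_{\bar U_r}\Lambda$. On $\{z=0\}$ we have $|\pi_r^\perp(U-\bar U_r)|\le C(|U-\bar U_r|^2+\one_{\mathcal W})$. The trace inequality for $|U-\bar U_r|^2$ therefore gives
\begin{equation}\label{jump}
r^{-d}\int_{B_r'(y)\times\{0\}}|\pi_r^\perp(U-\bar U_r)|\le C\big(rG_r+(\ee/r)^{1/4}\big)G_r .
\end{equation}

Take $\bar a=a^+(x)$, and a mollifier $\varrho_r$ supported in $B_r$ and radial for the metric $\bar a$. By Newton's theorem, $\varrho_r-\varrho_{r/2}=\dv(\bar a\nabla k_r)$ with $k_r\in C_c^\infty(B_r)$ and $|\nabla^jk_r|\le Cr^{2-d-j}$. If $r>z$, extend $\pi_r(U-\bar U_r)$ evenly and $\pi_r^\perp(U-\bar U_r)$ oddly in $z$. Let $V_r$ be the $+$ component of $\varrho_r*\nabla U(x)$, computed with the pointwise gradient of this extension.

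We compare $V_r$ and $V_{r/2}$. Using $\pi_r$ in place of $\pi_{r/2}$ costs at most $C|\bar U_r-\bar U_{r/2}|G_r\le CrG_r^2$. After this, integration by parts expresses $V_r-V_{r/2}$ through the left side of \eqref{weak}. The test functions are the even part of $\p_\alpha k_r(x-\cdot)$, paired with tangent $\zeta$, and its odd part, paired with normal $\zeta$. The jump of the extension contributes at most a multiple of \eqref{jump}. If $r\le z$, there is no reflection and $\zeta_-=0$. In all cases the metric errors that occur are $O(\kappa r)$. Hence
\[
|V_r-V_{r/2}|\le C\big(rG_r+(\ee/r)^{1/4}+\kappa r\big)G_r+Cr\fint_{D_r}(|\tau^+|+|\tau^-|).
\]
By \eqref{Gr}, $\sum_rrG_r^2\le C\sum_rr\min\{G_*,\eta/r\}^2\le C\eta G_*$. At the largest scale $|V_r|\le C\sqrt E$. Summing over $r$, and using \eqref{UJ} at the scale $\ell$, we obtain
\begin{equation}\label{point}
|\varrho_\ell*J_z^+(x)|\le C\sqrt E+C(\eta+L^{-1/4}+\kappa)G_*(x)+C\sum_rr\fint_{D_r}(|\tau^+|+|\tau^-|).
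\end{equation}
The same holds for $J_z^-$. On $\{z<4\rho\}$ the $r$-th term of the sum has $L^2$ norm at most $Cr\sqrt{\rho/r}\sqrt E$. So the square of the right side of \eqref{point} has integral at most $C(\rho+\eta^2+L^{-1/2}+\kappa^2)E$ over $(B_3'\setminus K)\times(\ell,4\rho)$.

\smallskip\noindent\emph{Step 4. Scales below $\ell$.} Put $\delta=L^{-3}$ and $\mathcal U=\{\dist(y,B_3'\setminus K)<2\ell,\ |z|<2\}$. Choose $\phi$ equal to $1$ on $\mathcal U$, supported within $2\ee/\sqrt\delta$ of $\mathcal U$, with $|\nabla\phi|\le\sqrt\delta/\ee$. The function $\dist((A,\ee A_z),\mathcal T)$ is $C/\ee$-Lipschitz. By \eqref{F2} and the definition of $K$, if $\eta$ is small, then $\ee^2\mn$ is as small as we wish for $|z|<3$ on all columns meeting the support of $\phi$. Thus Lemma~\ref{col}(d) applies on these columns.

Differentiate the definition of $\tau$ in $y_l$ and test with $\phi^2A_l$. With $B=\phi A_l$ this gives
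\begin{multline*}
\int a^{ij}B_i:B_j+|B_z|^2+\ee^{-2}D^2F(A)(B,B)\\
\le C\int|\nabla\phi|^2m+C\int(|\tau|+\sqrt m)|\nabla_y(\phi^2A_l)| .
\end{multline*}
Moreover $[B,A_z]+[A,B_z]=\phi\,\p_lJ_z+\phi_zJ_l$. Let $f=A_{zz}-\ee^{-2}DF(A)=\tau-\p_i(a^{ij}A_j)$, so that $\p_zJ_z=[A,f]$. Lemma~\ref{col}(d) and Young's inequality give
\begin{equation}\label{H2}
\ee^2\int_{\mathcal U}(|f|^2+|\nabla J_z|^2)\le C\delta E+o(E).
\end{equation}
By Poincar\'e's inequality, $J_z^\pm(y,z)-\varrho_\ell*J_z^\pm(y,z+\ell)$ has squared $L^2$ norm at most $CL^2\delta E+o(E)$ on $(B_3'\setminus K)\times(0,3\rho)$. Together with Step~3, this gives
\[
\int_{(B_3'\setminus K)\times(-2\rho,2\rho)}|J_z|^2\le C(\rho+\eta^2+L^{-1/2})E+o(E).
\]
Lemma~\ref{col}(c) and \eqref{H2} give the same bound for $\int_{(B_3'\setminus K)\times(-\rho,\rho)}\mn$. We add \eqref{K}, and let $\eta\to0$ and then $L\to\infty$.
\end{proof}

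\section{Decay of the modulated energy}

\begin{proposition}\label{decay}
There are $\theta\in(0,\frac14)$ and $\eta_2>0$ such that every local solution with $E:=\int_{P_{10}}\hm+\kappa+\ee^2\le\eta_2$ satisfies $\theta^{-d}\int_{P_{10\theta}}\hm\le E/2$.
\end{proposition}

\begin{proof}
It suffices to prove, for every sequence with $E\to0$ and every $\vartheta<\frac14$, that
\begin{equation}\label{goal}
\liminf E^{-1}\int_{P_\vartheta}\hm\le C\vartheta^{d+1},
\end{equation}
with $C$ independent of $\vartheta$ and of the sequence. We pass to subsequences freely. Terms that are exponentially small in $\ee$ are $o(E)$.

If $|z_*|\ge\frac12$ in Lemma~\ref{locate}, then $\hm\le CE$ on $P_{1/4}$ and \eqref{goal} holds. Otherwise we translate so that $z_*=0$, and estimate the energy in $P_\vartheta'\times(-1,1)$. For fixed $\rho>0$ and large $k$,
\begin{equation}\label{off}
\pm w\ge\tfrac12,\quad e\le C_\rho E,\quad|\psi-\sigma\one_{\{z>0\}}|\le C_\rho\ee^2E\qquad\text{in }P_8\cap\{\pm z\ge\rho/2\}.
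\end{equation}
Write $\mathcal S_r=P_r'\times(-\rho,\rho)$.

\smallskip\noindent\emph{Step 1. The linearized transmission problem.} By \eqref{off}, \eqref{energy} and $e=m+\ee^{-1}\psi_z$, the integral of $e+|A_t|^2$ over $P_2\cap\{|z|>\rho\}$ is at most $CE$ for large $k$, with $C$ independent of $\rho$. Put $U=(A(y,z,t),A(y,-z,t))$. The columns $\{|z|<2\}$ that are not good have base of measure at most $C\ee E$. So Lemma~\ref{col}(b) gives, for each $0<z\le1$,
\begin{equation}\label{pair}
\int_{P_2'}\dist(U(\cdot,z,\cdot),\Lambda)^2\le CzE+o(E).
\end{equation}
Let $\bar U\in\Lambda$ be nearest to the mean of $U$ at $z=1$. We may assume that the projections onto $T_{\bar U}\Lambda$ converge to some $\pi$. By Lemma~\ref{locate}, $(U-\bar U)/\sqrt E$ and its spatial gradient converge in $L^2_{\rm loc}(P_2\cap\{z>0\})$. The limit $v$ is tangent to $\mathcal N$ at $\lim\bar U$, and its $H^1$ norm on $P_2\cap\{z>0\}$ is at most $C$.

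Since $|\pi^\perp_k(U-\bar U)|\le C(\dist(U,\Lambda)+|U-\bar U|^2)$ for the projections $\pi_k\to\pi$, \eqref{pair} shows that $\pi^\perp v=0$ on $\{z=0\}$. The currents $J_\alpha/\sqrt E$, including $\alpha=t$, are bounded in $L^2(P_2)$. Passing to the limit in \eqref{tau} and \eqref{cons}, we find that $v$ is caloric and that $\pi v$ satisfies the Neumann condition. Reflection gives $|\nabla v|\le C$ in $P_1\cap\{z>0\}$. Since $\ee^{-2}F/E\to0$ in $L^1_{\rm loc}(\{z\ne0\})$, we conclude that for a.e.\ $\rho<\frac14$,
\begin{equation}\label{bulk}
\limsup E^{-1}\int_{P_\vartheta'\times\{\rho<|z|<1\}}\hm\le C\vartheta^{d+1},\qquad\limsup E^{-1}\int_{P_1'\times\{\pm\rho\}}e\le C .
\end{equation}
We fix such a $\rho$.

\smallskip\noindent\emph{Step 2. The normal energy.} By \eqref{energy}, the times with $\int_{Q_8}|\tau|^2>E/\sqrt\rho$ have measure at most $C\sqrt\rho$, and $\int_{Q_8}m\le CE$ at all times. Proposition~\ref{slice} applies to any sequence of the remaining times. Hence, for large $k$,
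\begin{equation}\label{nor}
\int_{\mathcal S_3}\mn\le C\sqrt\rho\,E .
\end{equation}

\smallskip\noindent\emph{Step 3. The discrepancy.} We claim that, for every $L\ge1$,
\begin{equation}\label{disc}
\int_{P_1'}\Big(\int_{-\rho}^\rho W\,dz\Big)_-\le\frac CLE+C_L\int_{\mathcal S_3}\mn+o(E).
\end{equation}
In this step we measure length in units of $\ee$ and time in units of $\ee^2$. We label the columns of the slab by $\mathsf y=(y,t)$. On every column,
\[
\int W\,dz\ge\int2F\,dz-\sigma-\fm(\mathsf y).
\]
If the column is not good, this is at least $-C\fm(\mathsf y)$.

Let $\mathsf y_0$ be good, and normalize as in Lemma~\ref{col}(b). Put $u=A_{11}$ and $p=g(u)-u_z$, and let $A^\sharp$ collect the entries $A_{1j},A_{j1}$ with $j\ge2$. Since $2F\ge\frac12(1-|Ae_1|^2)^2$ and $q''=-\sqrt2qq'$,
\begin{align*}
2F&\ge2q'g(u)-q'^2-\sqrt2q'|A^\sharp|^2\\
&=q'^2+q'p+\p_z\big(q'(u-q)\big)-q'(u-q)^2/\sqrt2-\sqrt2q'|A^\sharp|^2 .
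\end{align*}
As $\int_\R q'^2=\sigma$, on the column $\mathsf y_0$ we obtain
\begin{equation}\label{Wp}
\int W\,dz\ge\int q'p\,dz-C\fm(\mathsf y_0)-Ce^{-c\rho/\ee}.
\end{equation}

Next, $(AA^\top A)_{11}=u^3+O(|A^\sharp|^2)$. So $u_t-\mathcal Du=u-u^3+f$, where
\[
|f|+|a_z^{ij}u_j|\le C\big(|A^\sharp|^2+\kappa\ee\sqrt{\hm}\big).
\]
Differentiation gives
\[
(\p_t-\mathcal D+1+u^2)p=\sqrt2\,(p^2+a^{ij}u_iu_j)-\sqrt2uf-f_z-\p_i(a_z^{ij}u_j).
\]
The first term on the right is non-negative. At time lag $s$, the positive fundamental solution of the operator on the left and its spatial gradients are bounded by $Cs^{-(d+1)/2}e^{-s/2-c|x-x'|^2/s}$. We cut off $p$ at distance $\rho/(4\ee)$ and use Duhamel's formula. This gives
\begin{equation}\label{green}
\int q'p\,dz\ge-\int\mathsf k(\mathsf y-\mathsf y_0)\int e^{-c|z|}\big(|A^\sharp|^2+\kappa\ee\sqrt{\hm}\big)(\mathsf y,z)\,dz\,d\mathsf y-Ce^{-c\rho/\ee}.
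\end{equation}
Here $\mathsf k\ge0$ is a fixed integrable kernel with finite second moments, and the integration stays in the rescaled $\mathcal S_3$.

Walls run monotonically along segments, and $A\mapsto A^\sharp$ is linear. So for $|z|\le L\le Z\le2L$, Lemma~\ref{col}(a) on the column $\mathsf y$ and Lemma~\ref{col}(b) on the column $\mathsf y_0$ give
\begin{align*}
|A^\sharp(\mathsf y,z)|^2&\le C\textstyle\sum_\pm|A^\sharp(\mathsf y,\pm Z)|^2+C_L\fm(\mathsf y)\\
&\le C\textstyle\sum_\pm|A(\mathsf y,\pm Z)-A(\mathsf y_0,\pm Z)|^2+C_L(\fm(\mathsf y)+\fm(\mathsf y_0)).
\end{align*}
We average over $Z$. For $|z|>L$ we compare $A(\mathsf y,z)$ directly with $A(\mathsf y_0,z)$ and use the exponential weight. Thus
\[
\int e^{-c|z|}|A^\sharp(\mathsf y,z)|^2dz\le\frac CL\int|A(\mathsf y,z)-A(\mathsf y_0,z)|^2dz+C_L(\fm(\mathsf y)+\fm(\mathsf y_0)).
\]
Insert this in \eqref{Wp} and \eqref{green}, integrate in $\mathsf y_0$, and return to the original units. The differences contribute at most $CL^{-1}\int_{\mathcal S_3}(|\nabla_yA|^2+\ee^2|A_t|^2)\le CE/L$. The term containing $\kappa$ contributes $C\kappa\sqrt{\ee E}=o(E)$. This proves \eqref{disc}.

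\smallskip\noindent\emph{Step 4. The height of the layer.} Put $\Phi^2=\int_{-\rho}^\rho(\hm+|A_t|^2)dz$. Let $\bar h$ be a median of $\tilde h$ on $P_2'$, and set $H_k=(\tilde h-\bar h)/\sqrt{\ee E}$. From \eqref{dh} and $|\tilde h-\bar h|\le1$,
\[
\big|\nabla_{y,t}(H_k|H_k|)\big|\le C|H_k|\Phi/\sqrt E+C\Phi^2/E .
\]
Poincar\'e's inequality gives $\|H_k\|_2^2\le C\|H_k\|_2+C$. So $H_k|H_k|$ is bounded in $W^{1,1}(P_2')$, and $H_k\to H$ in $L^2(P_2')$ with $\|H\|_2\le C$. Integrate \eqref{normal} over $(-\rho,\rho)$ and multiply by $\sqrt{\ee/E}$. By \eqref{cole} and \eqref{off}, the limit is $H_t=\Delta_yH$. Hence $H$ and its derivatives are bounded on $P_1'$, independently of $\rho$.

Put $h^*=\bar h+\sqrt{\ee E}\,H$, $\hat z=z-h^*$ and $\hat\psi=\psi-\psi^{h^*}$. By \eqref{off}, $|h^*|\le\frac34\rho$ on $P_1'$ for large $k$. Up to exponentially small terms,
\begin{equation}\label{mom}
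\int_{-\rho}^\rho\hat\psi\,dz=\sigma(h^*-\tilde h),\qquad\frac1\ee\Big|\int_{-\rho}^\rho\hat z\hat\psi\,dz\Big|\le C\Big(\frac{|\tilde h-h^*|^2}\ee+\ee^{3/2}\Phi+\rho^2\Phi^2\Big).
\end{equation}
The inequality is trivial on columns that are not good, since $\ee^{-1}\le C\Phi^2$ there. On a good column with zero $h$, we have $\int\hat z(\psi^h-\psi^{h^*})=-\frac\sigma2(h-h^*)^2$ up to exponentially small terms. By \eqref{hh},
\[
\int|\hat z||\psi-\psi^h|\le C\ee\big((|h-h^*|+\ee)\sqrt{\fm}+\fm\big).
\]
Now \eqref{mom} follows from $\fm\le\ee\Phi^2$ and the bound on $|\tilde h-h|$.

The right side of the inequality in \eqref{mom} has integral at most $C\rho^2E+o(E)$ over $P_1'$, because $E\ge\ee^2$. Writing $e=m+\ee^{-1}\psi_z^{h^*}+\ee^{-1}\hat\psi_z$ and integrating the last term by parts, we also get
\begin{equation}\label{height}
\int_{\mathcal S_1}\hat z^2e\le C(E+\ee).
\end{equation}

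\smallskip\noindent\emph{Step 5. The tangential energy.} Let $\phi\in C_c^\infty(P_{2\vartheta}')$ satisfy $0\le\phi\le1$ and $\phi=1$ on $P_\vartheta'$. Test \eqref{normal} on $\mathcal S_1$ with $\phi\hat z$. The boundary terms are at most $C\rho E$ by \eqref{bulk}. By \eqref{height} and $\kappa\le E$, the terms containing $\mathcal R$ are at most $C_\vartheta\rho E+o(E)$. Therefore
\[
\int_{\mathcal S_1}\phi(\mt+W)\le\frac1\ee\int_{\mathcal S_1}\phi\hat z\,(\p_t-\Delta_y)(\psi^{h^*}+\hat\psi)+C_\vartheta\rho E+o(E).
\]
Since $h^*$ is caloric, $(\p_t-\Delta_y)\psi^{h^*}=-|\nabla h^*|^2\psi_{zz}^{h^*}$. This term contributes $\sigma E\int\phi|\nabla H|^2+o(E)$. In the term with $\hat\psi$ we integrate by parts. The function $(\p_t+\Delta_y)(\phi\hat z)$ equals $\hat z(\phi_t+\Delta_y\phi)$ plus a function of $(y,t)$ of size $C_\vartheta\sqrt{\ee E}$. By \eqref{mom}, this term contributes at most $C_\vartheta\rho^2E+o(E)$. Hence
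\begin{equation}\label{tan}
\int_{\mathcal S_1}\phi(\mt+W)\le C\vartheta^{d+1}E+C_\vartheta\rho E+o(E).
\end{equation}

It remains to treat $\omega^2e$. With $\bar\omega=z_0+\kappa\bar h$, \eqref{height} gives $\int_{\mathcal S_1}(\omega-\bar\omega)^2e=o(E)$. Every column of the slab carries energy at least $\sigma/2\ee$, so $\bar\omega^2\le C\ee E$. By \eqref{cole}, $\int_{\mathcal S_1}\phi\,\omega^2e\le C\vartheta^{d+1}E+o(E)$.

Combining this with \eqref{bulk}, \eqref{nor}, \eqref{disc} and \eqref{tan}, we bound the left side of \eqref{goal} by $C\vartheta^{d+1}+C_\vartheta\rho+C/L+C_L\sqrt\rho$. Let $\rho\to0$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{epsreg}]
At a fixed distance from $\Gamma$ we have $\mu_\ee\simeq e$, and Lemma~\ref{CS} applies. Near $\Gamma$, consider the local solutions centered at $X$ at the scales $\kappa_j=c\theta^jr_0$, and let $Y_j$ be their energies $\int_{P_{10}}\hm$. With $\ee$ the original parameter, Proposition~\ref{decay} gives
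\[
Y_{j+1}\le\tfrac12\big(Y_j+\kappa_j+(\ee/\kappa_j)^2\big)
\]
whenever the bracket is at most $\eta_2$. For small $\eta_0$, induction gives $Y_j\le\eta_2/2$ as long as $(\ee/\kappa_j)^2\le\eta_2/4$. In this range $Y_j\le C2^{-j}+(\ee/\kappa_j)^2$. The remaining radii are comparable to $\ee$, and for them we use $e\le C\ee^{-2}$.
\end{proof}

\section{Partial regularity and the transmission condition}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. The exceptional set.} Along a subsequence, $\mu_{\ee_k}dx\,dt$ converges to a Radon measure $\mu$. Define
\[
\Sigma=\Big\{X:\ \liminf_{r\to0}r^{-d}\mu\big(\overline{\mathcal C_r(X)}\big)\ge\eta_0\Big\}.
\]
If $X_0\notin\Sigma$, Theorem~\ref{epsreg} applies at some fixed radius for large $k$. Thus, with constants depending on $X_0$,
\begin{equation}\label{morrey}
r^{-d}\int_{\mathcal C_r(X)}\mu_{\ee_k}\le C\big(r^\gamma+(\ee_k/r)^2\big)
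\end{equation}
for $X$ near $X_0$ and all small $r\ge\ee_k$. In particular $\Sigma$ is closed. Vitali's lemma gives $\mathcal P^d(\Sigma)\le CMT$. A time interval of length $2r^2$ carries mass at most $2Mr^2$, so at most $Cr^{2-d}$ disjoint cylinders of radius $r$ centered at one time can have density at least $\eta_0/2$. This gives $\mathcal H^{d-2}(\Sigma_t)\le CM$.

Near a point of $\Omega_T^\pm\setminus\Sigma$ we have $\mu_\ee\simeq e$. So \eqref{morrey} and Lemma~\ref{CS} bound $\nabla A_k$ in $L^\infty$ and $\p_tA_k$ in $L^2$ there. This implies equicontinuity and proves (2). The commutator laws pass to the limit. Thus $A_\pm$ is a weak harmonic map flow with bounded gradient, and it is smooth there.

\smallskip\noindent\emph{Step 2. The profile.} Let $X_0\in\Gamma\setminus\Sigma$. There are $L_0,r_1,C$ with the following property. If $w(A_k)=0$ at a point $(y,h,t)$ near $X_0$, and $L_0\ee\le r\le r_1$, then
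\begin{equation}\label{cone}
\pm w\ge\tfrac12,\qquad e\le Cr^{-2}\big(r^\gamma+(\ee/r)^2\big)\qquad\text{at }(y',h\pm r,t')
\end{equation}
whenever $|y'-y|\le r$ and $|t'-t|\le r^2$. Otherwise we rescale counterexamples by $r$ and apply Lemma~\ref{locate} and \eqref{morrey}. We must have $z_*=0$, since $w$ vanishes at the origin, and the lemma gives a contradiction.

Now rescale by $\ee_k$ about any sequence of such zeros. A subsequence converges locally smoothly to an entire solution $A$ with $\ee=1$, $a=I$ and $\tau=A_t$. By \eqref{morrey}, $\int_{P_R}m\le CR^{d-2}$ for $R\ge1$. By \eqref{cone}, $e\le C|z|^{-4}$ for $|z|\ge C(1+|y|+|t|^{1/2})$. Consequently $\int_{P_R'\times\R}m\le CR^{d-2}$.

For $s=t_1-t>0$ put $\mathsf g=s^{(3-d)/2}e^{-|y|^2/4s}$. The identities \eqref{tang}, integrated over $z\in\R$, give
\[
\frac d{dt}\int_{\R^d}m\,\mathsf g=-\int_{\R^d}\Big(\Big|A_t-\frac{y\cdot\nabla_yA}{2s}\Big|^2+\frac{\mn}s\Big)\mathsf g\le0 .
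\]
For large $R$, the average of $\int m\,\mathsf g$ over $R^2<s<2R^2$ is at most $C/R$. Hence $m\equiv0$. So $A$ is independent of $y$ and is a wall in $z$ at each time. It is therefore a stationary wall centered at $z=0$.

By (2), for every small $r$ and large $k$, each column near $X_0$ contains a zero $h_k\in(-r,r)$ of $w$. By \eqref{cone} and the convergence to walls, this zero is unique and transversal, and $\nabla_yh_k\to0$ uniformly. Integrating \eqref{cone} along the column gives, for $L\ge L_0$,
\[
|A_k(y,h_k\pm s,t)-A_k(y,h_k\pm r,t)|\le C(r^{\gamma/2}+L^{-1}),\qquad L\ee_k\le s\le r .
\]
Together with (2), this shows that $A_\pm$ is continuous up to $\Gamma$ near $X_0$. It also shows that $A_k$ is uniformly close to $A_\pm$ where $\pm(z-h_k)\ge L\ee_k$, with an error that vanishes as $k\to\infty$ and then $L\to\infty$. So the ends of each limiting wall are the traces of $A_\pm$ at the limiting base point. This proves (3) and the minimal-pair condition.

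\smallskip\noindent\emph{Step 3. Smoothness up to the interface.} Put $U=(A_+(y,z,t),A_-(y,-z,t))$ for $z\ge0$. By \eqref{F2} and \eqref{energy}, the currents of $A_k$ are bounded in $L^2$ near $X_0$. They converge weakly to those of $A_\pm$, whose norms are comparable to the derivatives of $A_\pm$. Thus \eqref{morrey} and \eqref{energy} give
\[
\int_{P_r\cap\{z>0\}}(|\nabla U|^2+r^2|U_t|^2)\le Cr^{d+\gamma}
\]
on all small cylinders near $X_0$, and $U$ is H\"older continuous. The commutator laws pass to the limit in the form
\[
\sum_\pm\int(\p_tU_\pm+b_\pm\cdot\nabla U_\pm):\zeta_\pm+\p_zU_\pm:\p_z\zeta_\pm+a_\pm^{ij}\p_iU_\pm:\p_j\zeta_\pm=0,
\]
with smooth coefficients and $a_+=a_-$ on $\{z=0\}$. We may take $\zeta=XU+UY$ with bounded skew $H^1$ fields $X,Y$ of small support. We may also take $\zeta=(X_+U_+,X_-U_-)$ when the skew fields $X_\pm$ vanish on $\{z=0\}$. Since $\Lambda$ is an orbit, sums of these give all bounded $H^1$ fields $\zeta\in T_U\mathcal N$ of small support with $\zeta\in T_U\Lambda$ on $\{z=0\}$.

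Use Fermi coordinates $(u',u'')$ on $\mathcal N$ about $\Lambda=\{u''=0\}$. We obtain a uniformly parabolic system in divergence form with quadratic gradient growth, and with the weak boundary conditions $u''=0$ and $\p_zu'=0$. Its principal coefficients are scalar on $\{z=0\}$. They therefore remain H\"older continuous after $u'$ is reflected evenly and $u''$ oddly. H\"older continuous weak solutions of such systems have H\"older continuous spatial gradients \cite{GS}. The boundary Schauder estimates \cite{Sol} then give $U\in C^\infty$ up to $\{z=0\}$.

The natural boundary condition is $(\p_\nu A_+,-\p_\nu A_-)\perp T_U\Lambda$, that is, $[A_+,\p_\nu A_+]=[A_-,\p_\nu A_-]$. At a minimal pair this is equivalent to $\p_\nu A_+=\p_\nu A_-$; see \cite[Remark~1.3(ii)]{W1}. This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\mathsf s:\R^2\to\mathbb S^2$ be inverse stereographic projection, and put $B^\lambda=2\mathsf s\otimes\mathsf s-I$, evaluated at $(x_1,x_2)/\lambda$. These are smooth harmonic maps $\Omega\to\mathbb O_3^+$ with uniformly bounded energy. They tend to a constant in $L^2$ as $\lambda\to0$.

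Let $B_\ee^\lambda$ solve \eqref{AC} with initial and boundary values $B^\lambda$. For fixed $\lambda$, any limit $B$ as $\ee\to0$ is $\mathbb O_3$-valued. The energy inequality and the normality of $\Delta B^\lambda$ to $\mathbb O_3$ give
\[
\int_0^t\|B_t\|_2^2\le\tfrac12\|\nabla B^\lambda\|_2^2-\tfrac12\|\nabla B(t)\|_2^2\le C_\lambda\|B(t)-B^\lambda\|_2^2 .
\]
By Gronwall's lemma, $B\equiv B^\lambda$. So we can choose $\lambda_k,\ee_k\to0$ such that $B_k=B^{\lambda_k}_{\ee_k}$ satisfies $\|B_k-B^{\lambda_k}\|_{L^2(\Omega\times(0,T))}\le\lambda_k^2$. In every neighborhood of a point with $x_1=x_2=0$, the map $B^{\lambda_k}$ differs from its limit by at least $1$ on a set of measure at least $c\lambda_k^2$. Hence $B_k$ does not converge uniformly there.

Let $u_k$ be well-prepared scalar Allen--Cahn solutions for $\Gamma_t$, which satisfy the scalar form of \eqref{H} by \cite{FLS}. Then $A_k=\diag(u_k,B_k,I_{n-4})$ solves \eqref{AC}. By \eqref{F1} and Poincar\'e's inequality, $\int_\Omega|\sigma-\Psi(w(B_k))|\le C\ee_k$ at all times. So $|\{\det B_k\le0\}|\le C\ee_k$, and \eqref{F1} gives $\int_\Omega|\Psi(w(A_k))-\Psi(u_k)|\le C\ee_k$. Since $B_k$ has bounded energy, $A_k$ satisfies \eqref{H}.
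\end{proof}

\end{document}
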